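\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{statement}{Statement (RC)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rat}{\dashrightarrow}
\newcommand{\Vh}[1]{VSP(F,#1)}

\begin{document}

\title[Rational connectedness of Varieties of Sums of Powers]
{Rational connectedness of Varieties of Sums of Powers:\\
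counterexamples and short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massarenti and Mella stated a numerical criterion for the rational
connectedness of the Varieties of Sums of Powers of a general form. We show,
by the adjunction formula, that the criterion is false. It fails for ternary
forms of degree $9$ with $27$ summands, and in large degree it includes
varieties of general type. We then give short proofs of three positive
results: rationality for quadrics, unirationality for ternary forms in an
almost optimal range, and rational connectedness for forms of degree $d$ in
$n+1$ variables with at least $\binom{n+d}{n+1}$ summands.
\end{abstract}

\maketitle

\section*{Introduction}
Waring's problem for polynomials concerns the expressions
$$F=L_1^d+\ldots+L_h^d$$
of a general form $F\in\C[x_0,\ldots,x_n]_d$ as a sum of powers of linear
forms. Sylvester and Hilbert found cases with exactly one solution, and
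\textit{Alexander} and \textit{Hirschowitz}, \cite{AH}, determined when a
solution exists. The solutions are parametrized by the \textit{Variety of Sums
of Powers} $\Vh h$. For ternary quartics and sextics \textit{Mukai},
\cite{Mu1}, \cite{Mu2}, obtained in this way a Fano threefold and a $K3$
surface. Further examples are described in \cite{RS1} and \cite{IR}.

The birational geometry of these varieties for arbitrary $d$ and $n$ was taken
up by \textit{Massarenti} and \textit{Mella}, \cite{MM}. Put
$N=\binom{n+d}{n}-1$. Their main theorem, \cite[Theorem 2]{MM}, is the
following assertion.

\begin{statement}
If $0<k<n$ and $k+1$ divides $N$, then for $F$ general and every
$h\geq N/(k+1)$ each irreducible component of $\Vh h$ is rationally connected.
\end{statement}

It was later generalized in \cite{Ma} and used in \cite{MV}. Our aim was to
find a simpler proof. This cannot be done at full strength, because
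\emph{Statement (RC) is false}.

\begin{theoremn}\label{thn:neg}
Let $n\geq2$ and let $F$ be general. If $h\leq\binom{d-1}{n}$, then every
irreducible component of $\Vh h$ has nonnegative Kodaira dimension, and so is
not uniruled. If $h\leq\binom{d-2}{n}$, then every component is of general
type.
\end{theoremn}

Take $n=2$, $d=9$ and $k=1$. Then $N=54$, so (RC) applies to $\Vh{27}$, which
is nonempty of dimension $26$. But $27\leq\binom82$, and no component is even
uniruled. There are infinitely many counterexamples for each pair $0<k<n$, see
Corollary \ref{cor:false}.

The rest of the paper proves what we can in the positive direction. For
quadrics, \cite[Theorem 1]{MM} gives unirationality for all $h$ and
rationality for $h=n+1$; for the latter see also \cite{RS2}. A single argument
gives more.

\begin{theoremn}\label{thn:quad}
Let $F$ be a general quadric and $n+1\leq h\leq N+1$. Then $\Vh h$ is
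irreducible and rational.
\end{theoremn}

For ternary forms the first bound of Theorem \ref{thn:neg} is sharp.

\begin{theoremn}\label{thn:tern}
Let $F$ be a general ternary form of degree $d\geq4$. Assume $h\geq7$ and
$\binom{d-1}{2}<h\leq N+1$. Then $\Vh h$ is irreducible and unirational,
except possibly when $d$ is even and $h=\binom{d-1}{2}+1$. In that case its
components are uniruled.
\end{theoremn}

In any number of variables we have the following substitute for (RC). It needs
no divisibility assumption.

\begin{theoremn}\label{thn:RC}
Let $F$ be general and $\binom{n+d}{n+1}\leq h\leq N+1$. Then $\Vh h$ is
irreducible and rationally connected. In particular (RC) holds whenever
$d(k+1)\leq n$.
\end{theoremn}

The closest earlier result is \cite[Proposition 3.6]{Ma}, which requires
$h\geq N+1-n/d$. For $d=3$ and $n=100$ that bound is $176818$, while ours is
$5253$. For the triples $(n,d,k)$ allowed in (RC) we obtain this picture.

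\vspace{.2cm}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Range & Statement (RC) & Reference\\
\hline
$d=2$ & true & Theorem \ref{thn:quad}\\
$d(k+1)\leq n$ & true & Theorem \ref{thn:RC}\\
$n=2$, $d=4,5$ & true & Theorem \ref{thn:tern}\\
$n=2$, $d=8$ & true for $h\neq22$ & Theorem \ref{thn:tern}\\
$n=2$, $d\geq9$ & false & Corollary \ref{cor:false}\\
$n\geq3$, $d\gg n$ & false & Corollary \ref{cor:false}\\
\hline
\end{tabular}
\end{center}
\vspace{.2cm}

For $(n,d,h)=(2,8,22)$ we prove only uniruledness. For $n\geq3$ and $d\geq3$
we do not decide the range between Theorems \ref{thn:neg} and \ref{thn:RC}.

No result of \cite{MM} or \cite{Ma} is used in the proofs, but several ideas
have earlier sources. The description of $VSP$ as a zero locus in a vector
bundle goes back to Mukai. Simultaneous diagonalization of quadrics, and the
passage from $h-1$ to $h$ by subtracting a power, appear in \cite{MM}. The
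method of reading a decomposition from the kernel of a pairing between
sections of bundles is due to Landsberg, Oeding and Ottaviani, \cite{LO},
\cite{OO}; here we let the bundle vary. Fano fibrations are combined with
\cite{GHS} in \cite{Ma}, for a different fibration.

\section{Notation and Preliminaries}
We work over $\C$, with $d\geq2$. Let $V=\C[x_0,\ldots,x_n]_1$, let $\P^n$ be
the space of lines in $V$, and let
$$R_e=H^0(\P^n,\cO(e))=\C[\xi_0,\ldots,\xi_n]_e.$$
We identify $S^dV=\C[x_0,\ldots,x_n]_d$ with $R_d^*$ by apolarity, so that
$L^d$ is the functional $\phi\mapsto\phi(L)$.

For $1\leq h\leq N+1$ let $U_h\subset\Sym^h\P^n$ be the smooth dense open set
of those $Z=\{[L_1],\ldots,[L_h]\}$ for which the $L_i^d$ are linearly
independent. Their span $\langle Z\rangle\subset S^dV$ is the annihilator of
$H^0(\cI_Z(d))$. The variety
$$I_h=\{(Z,F)\in U_h\times S^dV\ |\ F\in\langle Z\rangle\}$$
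is a vector bundle over $U_h$, irreducible of dimension $h(n+1)$.

\begin{definition}
A set $Z\in U_h$ is a \textit{polar $h$-polyhedron} of $F$ if
$F=\sum\lambda_iL_i^d$ with all $\lambda_i\neq0$. The variety $\Vh h$ is the
closure in $\Hilb_h(\P^n)$ of the set of polar $h$-polyhedra of $F$.
\end{definition}

Kodaira dimension, uniruledness and rational connectedness of an irreducible
variety refer to a smooth projective model.

\begin{remark}[General fibers]\label{rem:gen}
Let $f:X\to Y$ be a dominant morphism of irreducible varieties and let
$X^0\subset X$ be a dense open set. For $y$ general, $X^0\cap f^{-1}(y)$ is
dense in $f^{-1}(y)$. Indeed all components of $f^{-1}(y)$ have dimension
$\dim X-\dim Y$, and the general fiber of $X\setminus X^0$ is smaller.

Hence, for $F$ general, $\Vh h$ and the fiber of $I_h\to S^dV$ over $F$ share
a dense open set. So $\Vh h$ is empty or of pure dimension $h(n+1)-N-1$.
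Moreover, a property of the general point of $I_h$ holds at the general point
of each component of $\Vh h$.
\end{remark}

We recall the Alexander--Hirschowitz Theorem.

\begin{theorem}[\cite{AH}]\label{th:AH}
Let $d\geq3$. Being singular at $a$ general points of $\P^n$ imposes
$\min\{a(n+1),N+1\}$ conditions on $R_d$, unless $(n,d,a)$ is one of
$(2,4,5)$, $(3,4,9)$, $(4,4,14)$, $(4,3,7)$.
\end{theorem}

The forms singular at the $[L_i]$ are the annihilator of the image of the
differential of $(L_i)\mapsto\sum L_i^d$. Thus for $d\geq5$ and $F$ general,
$\Vh h$ is nonempty whenever $(N+1)/(n+1)\leq h\leq N+1$.

The other input for the counterexamples is a consequence of Reid's criterion
for quotient singularities.

\begin{theorem}[{\cite[Proposition 1]{AA}}]\label{th:AA}
For $n\geq2$ the variety $\Sym^h\A^n$ has canonical singularities of index at
most two. In particular, a bicanonical form that is regular on the locus of
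$h$ distinct points is regular on any resolution of $\Sym^h\A^n$.
\end{theorem}

\section{Pluricanonical forms on \textit{VSP}}
We realize $\Vh h$ birationally as a smooth zero locus, and write down
bicanonical forms on it.

\begin{proof}[Proof of Theorem \ref{thn:neg}]
We may assume that $\Vh h$ is nonempty for $F$ general. Choose a projective
resolution $c:X\to\Sym^h\P^n$, which is an isomorphism over $U_h$, such that
$Z\mapsto\langle Z\rangle$ extends to a morphism from $X$ to the Grassmannian.
The tautological sequence pulls back to
$$0\to\cS\to S^dV\otimes\cO_X\to\cQ\to0,$$
where $\cS$ has rank $h$. The form $F$ gives a section of $\cQ$. Its zero
scheme $X_F$ is the fiber over $F$ of the map from the total space of $\cS$ to
$S^dV$. By generic smoothness $X_F$ is smooth, of codimension the rank of
$\cQ$. By Remark \ref{rem:gen} its components are smooth projective models of
those of $\Vh h$. Since $\det\cQ\cong\det\cS^*$, adjunction gives
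\begin{equation}\label{eq:adj}
K_{X_F}\cong\cM_{|X_F},\qquad \cM:=K_X\otimes\det\cS^*.
\end{equation}

As $h\leq\binom{d-1}{n}=\dim R_{d-n-1}$, we can choose linearly independent
forms $s_1,\ldots,s_h\in R_{d-n-1}$. For $0\neq\ell\in R_1$ put
$$\A_\ell=\{\ell\neq0\}\subset\P^n,\qquad X_\ell=c^{-1}(\Sym^h\A_\ell).$$
The open sets $X_\ell$ cover $X$. Let $\Omega$ be a generator of
$H^0(K_{\P^n}(n+1))$. Then
$$\omega_\ell=\bigwedge_{j=1}^h \mathrm{pr}_j^*
\left(\frac{\Omega}{\ell^{n+1}}\right)$$
is a nowhere vanishing top form on $(\A_\ell)^h$, and permutations of the
factors preserve it up to sign. Its square therefore descends to the locus of
distinct points in $\Sym^h\A_\ell$. By Theorem \ref{th:AA} it defines
$\omega_\ell^2\in H^0(X_\ell,K_X^{2})$.

Elements of $R_d$ are linear functions on the fibers of $\cS$. Hence
$$\pi_\ell=(\ell^{n+1}s_1)\wedge\ldots\wedge(\ell^{n+1}s_h)$$
is a global section of $\det\cS^*$. Over $U_h$ it is given by
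$$\pi_\ell(L_1^d\wedge\ldots\wedge L_h^d)
=\det\bigl(s_i(L_j)\bigr)\prod_{j=1}^h\ell(L_j)^{n+1}.$$
The powers of $\ell$ cancel in $\omega_\ell^2\otimes\pi_\ell^2$. So these
regular local sections agree on overlaps, and glue to a section
$$\sigma\in H^0(X,\cM^2).$$
On $U_h$ it vanishes exactly where $\det(s_i(L_j))=0$. This is a proper closed
subset, since the $s_i$ are independent. By Remark \ref{rem:gen} and
(\ref{eq:adj}), for $F$ general $\sigma$ restricts to a nonzero bicanonical
form on every component of $X_F$. This proves the first assertion.

If $h\leq\binom{d-2}{n}$, fix independent forms $t_1,\ldots,t_h\in R_{d-n-2}$
and take $s_i=mt_i$, with $m$ varying in $R_1$. Then
$$\det\bigl(s_i(L_j)\bigr)^2=\det\bigl(t_i(L_j)\bigr)^2\prod_j m(L_j)^2.$$
The polynomial $m\mapsto\prod_jm(L_j)^2$, up to a scalar, determines $Z$. So
the resulting sections of $\cM^2$ separate the points of the dense open subset
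of $U_h$ where $\det(t_i(L_j))\neq0$. The bicanonical map of each component of
$X_F$ is then birational onto its image.
\end{proof}

Mukai's $K3$ surface, $(n,d,h)=(2,6,10)$, lies exactly on the boundary
$h=\binom{d-1}{n}$.

\begin{corollary}\label{cor:false}
Fix $0<k<n$. There are infinitely many $d$ for which $h=N/(k+1)$ is an
integer. For all but finitely many of them, $\Vh h$ is nonempty and its
components are of general type and of positive dimension. For $n=2$, Statement
(RC) fails for every $d\geq9$ to which it applies.
\end{corollary}

\begin{proof}
The integer $n!N=(d+1)\cdots(d+n)-n!$ is divisible by $d$. So $k+1$ divides
$N$ whenever $(k+1)n!$ divides $d$. As $N>n$, we have
$$h(n+1)\geq \frac{n+1}{n}N>N+1.$$
Thus for $d\geq5$ the variety $\Vh h$ is nonempty of positive dimension.
Moreover $h\leq N/2$, while $\binom{d-2}{n}/N$ tends to $1$ as $d$ grows. So
Theorem \ref{thn:neg} applies for large $d$. If $n=2$ then $h=d(d+3)/4$. The
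inequality $h\leq\binom{d-1}{2}$ becomes $d^2-9d+4\geq0$, which holds for
$d\geq9$.
\end{proof}

\begin{remark}
The argument in \cite[Section 5]{MM} uses a rational map to $\Vh h$ from a
family of secant hypersurfaces through $[F]$. General members of the family
are joined by chains of rational curves. These chains pass through
hypersurfaces that carry two decompositions of $F$, where the map is not
defined. Rational chain connectedness does not descend along rational maps, as
the projection of a cone from its vertex shows. The argument therefore depends
on Claim 1 of that section, which asserts that the family is rationally
connected. In the cases of Corollary \ref{cor:false} no rationally connected
variety can dominate a component of $\Vh h$.

The example $(n,d,h)=(2,9,27)$ also satisfies
$\frac{N+n+2}{n+1}\leq h<N-n+1$. So it contradicts the extension of (RC) to
unirational varieties stated in \cite{Ma} as well.
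\end{remark}

\section{Rationality Results}
We begin with quadrics. We use Mattuck's theorem, \cite{Mat}, that the
symmetric powers of a rational variety are rational.

\begin{proof}[Proof of Theorem \ref{thn:quad}]
We may take $F=x_0^2+\ldots+x_n^2$. It has polar $h$-polyhedra, because $h$
general squares are independent and have a nondegenerate sum. Put $r=h-n-1$.
Let $e_0,\ldots,e_{h-1}$ be the standard basis of $\C^h$. In the orthogonal
group $O_h$, let $O_r$ be the subgroup fixing $e_0,\ldots,e_n$, and let $B_h$
be the subgroup of signed permutation matrices.

For $L_i=\sum_ja_{ij}x_j$, the equality $F=\sum L_i^2$ says that $(a_{ij})$
consists of the first $n+1$ columns of some $A\in O_h$. This $A$ is unique up
to right multiplication by $O_r$. A polar polyhedron determines the $L_i$ up
to order and signs. Hence $\Vh h$ is birational to the quotient of
$B_h\backslash O_h$ by $O_r$. It is irreducible, since $B_h$ meets both
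components of $O_h$.

Let $\Lambda$ be the affine space of symmetric $h\times h$ matrices $M$ with
$Me_0=e_1$. Consider the map
$$B_h\backslash O_h\rat\Lambda,\qquad
A\mapsto A^t\diag(a_{i1}/a_{i0})\,A.$$
It is equivariant for $O_r$, acting on $\Lambda$ by conjugation. We check that
it is birational. A general $M\in\Lambda$ has distinct eigenvalues and has
$e_0$ as a cyclic vector, since this holds for the adjacency matrix of a path.
So $M=A^tDA$ with $D$ diagonal and $A\in O_h$ unique up to $B_h$. Cyclicity
says that all $a_{i0}\neq0$, and $Me_0=e_1$ then forces
$D=\diag(a_{i1}/a_{i0})$.

A matrix in $\Lambda$ consists of a symmetric $n\times n$ block fixed by
$O_r$, an $r\times n$ block $C$, and a symmetric $r\times r$ block. In general
the last block is diagonalized by an element of $O_r$, unique up to $B_r$. A
general orbit is therefore given by the first block and by $r$ unordered
pairs, each made of an eigenvalue and the corresponding row of $C$ up to sign.
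Thus $\Vh h$ is birational to
$$\A^{\binom{n+1}{2}}\times\Sym^r\bigl(\A^1\times(\A^n/\pm1)\bigr).$$
Since $\A^n/\pm1$ is rational, so is this variety.
\end{proof}

For ternary forms we use the Serre construction, \cite[Theorem 5.1.1]{HL}. Let
$Z\subset\P^2$ be a finite set such that every curve of degree $d-3$ through
all but one of its points contains $Z$. Then there is a rank two vector bundle
$E$ with $\det E=\cO(d)$, and a section $s$ of $E$ with zero scheme $Z$.

\begin{proof}[Proof of Theorem \ref{thn:tern}]
We have $N+1=\binom{d-1}{2}+3d$, and our assumptions give $3h\geq N+1$. Since
$h-1\geq\dim R_{d-3}$, no curve of degree $d-3$ contains $h-1$ general points.
So a general $Z\in U_h$ has a pair $(E,s)$ as above. Local freeness is an open
condition on the class in $\mathrm{Ext}^1(\cI_Z(d),\cO)$ that defines $E$. We
can therefore make the construction over the function field of $U_h$ and
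spread it out. This gives an algebraic family of pairs $(E,s)$ over a dense
open set $U\subset U_h$.

If $t\in H^0(E)$ has a finite zero scheme $Z_t$, the Koszul sequence
$$0\to\cO\xrightarrow{\ t\ }E\xrightarrow{\ t\wedge\ }\cI_{Z_t}(d)\to0$$
gives $H^0(\cI_{Z_t}(d))=t\wedge H^0(E)\cong H^0(E)/\C t$. Taking $t=s$ we get
$h^0(E)=N+2-h$. For $G\in S^dV$ define a skew form on $H^0(E)$ by
$\beta_G(t,t')=G(t\wedge t')$. Whenever $Z_t\in U_h$ we have
\begin{equation}\label{eq:ker}
G\in\langle Z_t\rangle\iff t\in\ker\beta_G.
\end{equation}

\smallskip\noindent\textit{Case 1: $N+1-h=2a$ is even.}
Then $h^0(E)=2a+1$, so every $\beta_G$ has a nonzero kernel. We claim that
$\ker\beta_G=\C s$ for general $(Z,G)\in I_h$.

Note that $a\leq h$. By semicontinuity it is enough to treat a general
$Z=\{p_1,\ldots,p_h\}$, with $p_i=[L_i]$, and $G=L_1^d+\ldots+L_a^d$. Then
$\beta_G$ is pulled back from a nondegenerate form by the evaluation map
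$$H^0(E)/\C s\to E_{p_1}\oplus\ldots\oplus E_{p_a}.$$
If $t$ vanishes at $p_1,\ldots,p_a$, then $s\wedge t\in R_d$ is singular at
these points and vanishes at the other $h-a$. By Theorem \ref{th:AH} these are
$3a+(h-a)=N+1$ independent conditions; note that $a\leq4$ if $d=4$. So
$s\wedge t=0$ and $t\in\C s$. The evaluation map is thus injective between
spaces of dimension $2a$, and the claim follows.

Consider the open set of pairs $(Z,G)\in U\times S^dV$ for which $\ker\beta_G$
is a line $\C t$ with $Z_t\in U_h$. On it define the morphism $\rho(Z,G)=Z_t$.
By (\ref{eq:ker}) we always have $G\in\langle\rho(Z,G)\rangle$. By the claim,
$\rho$ is defined at the general point $(Z,G)$ of $I_h$, with value $Z$. By
Remark \ref{rem:gen}, for $F$ general we obtain a rational map
$$\rho(\,\cdot\,,F):\Sym^h\P^2\rat\Vh h$$
which is the identity on a dense subset of $\Vh h$. It is therefore dominant,
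and $\Vh h$ is irreducible and unirational.

\smallskip\noindent\textit{Case 2: $N+1-h$ is odd and
$h-1>\binom{d-1}{2}$.}
Here $h\geq8$, so Case 1 gives a map $\rho$ for $h-1$ points. Consider
$$\Sym^{h-1}\P^2\times V\rat\Vh h,\qquad
(Z,L)\mapsto\rho(Z,F-L^d)\cup\{[L]\}.$$
A general point of $I_h$ has the form $(Z\cup\{[L]\},G+L^d)$ with $(Z,G)$
general in $I_{h-1}$, and then $\rho(Z,G)=Z$. By Remark \ref{rem:gen} the map
is defined and dominant for $F$ general, and we conclude as before.

\smallskip\noindent\textit{Case 3: $N+1-h$ is odd and
$h=\binom{d-1}{2}+1$.}
Then $N+1-h=3d-1$, so $d$ is even. Let $(Z,F)\in I_h$ be general. As $h^0(E)$
is even, $\ker\beta_F$ has even dimension. It contains $s$, and hence some
$t\notin\C s$. By Theorem \ref{th:AH} the nonzero form $s\wedge t$ is not
singular at every point of $Z$, so $t$ does not vanish on all of $Z$. By
(\ref{eq:ker}), $\lambda\mapsto Z_{s+\lambda t}$ is a nonconstant rational
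curve in $\Vh h$ through $Z$. So every component is uniruled.
\end{proof}

\section{Rational Connectedness}
We prove Theorem \ref{thn:RC} by solving the equation $F=\sum L_i^d$ one
variable at a time. Two standard theorems are needed. Smooth Fano varieties
are rationally connected, \cite{Ca}, \cite{KMM}. An irreducible variety is
rationally connected if it has a dominant morphism whose base and general
fiber are rationally connected, \cite[Corollary 1.3]{GHS}.

In this section we allow $n=0$ and any $h$. Write
$L_i=(u_i,y_i)\in\C^n\times\C$, where $y_i=\xi_n(L_i)$, and put $u=(u_i)$,
$y=(y_i)$. For $\Phi\in R_d$ let
$$g_\Phi(u,y)=\sum_{i=1}^h\Phi(u_i,y_i).$$
Let $\Phi_1,\ldots,\Phi_m$ be the monomials in $\xi_nR_{d-1}$, and let
$d_\nu\geq1$ be the degree of $\Phi_\nu$ in $\xi_n$. Each variable has the
same total degree over all the monomials of $R_d$. Hence
\begin{equation}\label{eq:deg}
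\sum_{\nu=1}^m d_\nu=\frac{d(N+1)}{n+1}=\binom{n+d}{n+1}>m,
\end{equation}
where the inequality holds because $d\geq2$.

\begin{lemma}\label{lem:inf}
For $u$ general, the equations $g_{\Phi_1}(u,y)=\ldots=g_{\Phi_m}(u,y)=0$ in
the unknown $y$ have independent differentials at every solution $y\neq0$.
\end{lemma}

\begin{proof}
Given $(u,y)$, let $J\subset R_{d-1}$ be the space of forms vanishing at all
the $L_i$. The map $\partial/\partial\xi_n:\xi_nR_{d-1}\to R_{d-1}$ is
bijective, so the differentials are dependent if and only if $J\neq0$.

Suppose the lemma fails. Then there is an irreducible variety $T$ of solutions
$(u,y)$, with $y\neq0$ and $J\neq0$, that dominates the space of the $u$'s.
Fix a smooth point of $T$ at which this projection is a submersion. At that
point choose $0\neq\phi\in J$ of least total degree in
$\xi_0,\ldots,\xi_{n-1}$. Write $\phi=\partial\Phi/\partial\xi_n$ with
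$\Phi\in\xi_nR_{d-1}$.

The function $g_\Phi$ vanishes on $T$. Since $\phi\in J$, its differential at
our point has no $dy_i$ terms:
$$dg_\Phi=\sum_{i=1}^h\sum_{j=0}^{n-1}
\frac{\partial\Phi}{\partial\xi_j}(L_i)\,du_{ij}.$$
It kills the tangent space of $T$, which surjects onto the space of the $u$'s.
So $\partial\Phi/\partial\xi_j\in J$ for all $j<n$. By the minimality of
$\phi$ these derivatives are zero. Hence $\phi$ is a nonzero multiple of
$\xi_n^{d-1}$. This forces $y=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thn:RC}]
We show by induction on $n\geq0$ that for $h\geq\binom{n+d}{n+1}$ the map
$$\Sigma_n:(\C^{n+1})^h\to R_d^*,\qquad(L_i)\mapsto\sum L_i^d,$$
is dominant, with irreducible and rationally connected general fiber. Its
coordinates are the functions $g_\Phi$, for $\Phi$ a monomial. So
$\Sigma_n=(\Sigma_{n-1}\times\mathrm{id}_{\C^m})\circ\alpha$, where
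$$\alpha:(\C^{n+1})^h\to(\C^n)^h\times\C^m,\qquad
(u,y)\mapsto(u,g_{\Phi_1},\ldots,g_{\Phi_m}),$$
and $\Sigma_{-1}$ is the identity of a point.

The fiber of $\alpha$ over a general point $(u,b)$ is the affine part $z=1$ of
the scheme $W\subset\P^h$ defined by
$$g_{\Phi_\nu}(u,y)=b_\nu z^{d_\nu},\qquad\nu=1,\ldots,m.$$
These equations have independent differentials at every point of $W$. This
holds for $z\neq0$ by generic smoothness, and for $z=0$ by Lemma
\ref{lem:inf}, which also shows that $W$ is transverse to the hyperplane
$z=0$. By (\ref{eq:deg}) we have $m<\sum d_\nu\leq h$. So $W$ is a smooth
complete intersection of positive dimension, hence irreducible, and it is
Fano. Therefore $\alpha$ is dominant, with irreducible and rationally
connected general fiber.

The same is true of $\Sigma_{n-1}\times\mathrm{id}$ by induction, since
$\binom{n+d}{n+1}\geq\binom{n-1+d}{n}$. By Remark \ref{rem:gen}, a dense open
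subset of the general fiber of $\Sigma_n$ is fibered in general fibers of
$\alpha$ over a dense open subset of the general fiber of $\Sigma_{n-1}$. It
has pure dimension, so it is irreducible. By \cite{GHS} it is rationally
connected. This completes the induction.

Now let $h\leq N+1$ and let $F$ be general. By Remark \ref{rem:gen} the
$L_i^d$ are independent on a dense open subset of $\Sigma_n^{-1}(F)$. This
subset maps onto the set of polar $h$-polyhedra of $F$, because the
coefficients $\lambda_i$ can be absorbed into the $L_i$. So $\Vh h$ is
irreducible and rationally connected.

Finally, if $d(k+1)\leq n$ then
$$\frac{N}{k+1}\geq\frac{dN}{n}\geq\frac{d(N+1)}{n+1}=\binom{n+d}{n+1},$$
and (RC) follows in this range.
\end{proof}

\end{document}
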